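\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{Induced Tur\'an numbers with every rational exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every rational $r\in(1,2)$ there is a connected bipartite graph $H$ such that, for every sufficiently large $s$, the maximum number of edges in an $n$-vertex graph with no $K_{s,s}$ subgraph and no induced copy of $H$ is $\Theta(n^r)$. This settles the induced rational exponents conjecture of Dong, Gao, Li and Liu. Moreover, the implied constant is polynomial in $s$.

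We also show that every subgraph with $Cn^r$ edges of an $n$-vertex $K_{s,s}$-free graph contains a copy of $H$ which is induced in the whole graph, where $C$ depends only on $r$ and $s$.
\end{abstract}
\maketitle

\section{Introduction}

The rational exponents conjecture of Erd\H{o}s and Simonovits (see~\cite{Erdos}) states that for every rational $r\in(1,2)$ there is a graph $H$ with $\ex(n,H)=\Theta(n^r)$. (Here $\ex(n,H)$ is the maximum number of edges in an $n$-vertex graph which is \emph{$H$-free}, that is, has no subgraph isomorphic to $H$.) Bukh and Conlon~\cite{BC} proved the version in which a finite family may be forbidden, and many exponents were then realised by single graphs; see, for example, \cite{CJ,CJL,KKL}. The conjecture was settled in 2026. A proof claimed by Epoch AI is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan in~\cite{RE}.

Such questions also make sense for induced subgraphs, provided that large bicliques are excluded. K\"uhn and Osthus~\cite{KO} showed that $K_{s,s}$-free graphs of large average degree contain induced subdivisions of every fixed graph. Du, Gir\~ao, Hunter, McCarty and Scott~\cite{DGHMS}, building on McCarty~\cite{McCarty}, found induced $C_4$-free subgraphs of large average degree in such graphs with singly exponential bounds, and the dependence on $s$ was later made polynomial~\cite{BBCD,GH}. Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} began the systematic study of $\ex^*(n,H,s)$, the maximum number of edges in an $n$-vertex $K_{s,s}$-free graph with no \emph{induced} copy of $H$. For bipartite $H$ and $s\ge |V(H)|$ we have $\ex(n,H)\le \ex^*(n,H,s)$. They conjectured that the reverse inequality holds up to a constant factor when $H$ is connected.

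In 2025, Dong, Gao, Li and Liu~\cite[Conjecture~1.1]{DGLL} conjectured that for every rational $r\in(1,2)$ there is a bipartite graph $H$ with $\ex^*(n,H,s)=\Theta_s(n^r)$ for all large $s$. They proved the version for finite families of forbidden induced subgraphs. For a single graph, the exponents $2-1/k$ follow from~\cite{HMST}, and the exponents $1+1/k$ are obtained in~\cite{DGLL}. Jiang and Longbrake~\cite{JL} obtained $2-a/b$ when $b\ge\max\{a,(a-1)^2\}$, extending a theorem of Conlon and Janzer~\cite{CJ}.

Our main theorem proves the conjecture for every $r$, with polynomial dependence on $s$.

\begin{theorem}\label{thm:main}
For every rational $r\in(1,2)$, there exist a connected bipartite graph $H$ and constants $c,C>0$ such that for all $n\ge s\ge |V(H)|$,
\[
c\,s^{2-r}n^r\le \ex^*(n,H,s)\le s^Cn^r .
\]
The same graph satisfies $\ex(n,H)=\Theta(n^r)$.
\end{theorem}

Some lower bound on $s$ is needed, since every $K_{s,s}$-free graph has $O_s(n^{2-1/s})$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}. The upper bound in Theorem~\ref{thm:main} holds for all $s\ge2$.

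The graphs $H$ are not new. They are built by an operation from the proof of the non-induced conjecture~\cite{RE}: subdivide every edge of a bipartite graph, and add two \emph{hubs}, one joined to each of the original sides. Without the subdivision, this goes back to Erd\H{o}s and Simonovits~\cite{ES}. We also take from the non-induced proof the way the operation reaches every rational, and the passage to an auxiliary graph between the neighbourhoods of the hubs. The division of paths into light and heavy ones is due to Conlon, Janzer and Lee~\cite{CJL}. We prove all of these steps in the form that we need.

Two difficulties arise when the copy has to be induced. First, the auxiliary graph need not be $K_{s,s}$-free, and its induced subgraphs do not correspond to induced subgraphs of the host. So the induction needs a stronger hypothesis, which we phrase in terms of a sparse system of \emph{conflicts} between vertices and edges. Second, when many paths are heavy, there is an obvious place for the hubs, namely the second and penultimate vertices of a heavy path. These may be adjacent or equal, and each hub must also miss all the other paths of the copy. Our main new step, Lemma~\ref{lem:heavy}, is an embedding which avoids this problem.

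For both steps we use the strategy of~\cite{DGHMS}, which has two ingredients. In an almost-regular $K_{s,s}$-free graph, unwanted edges are so rare that a random choice avoids them. And a deletion process in the style of F\"uredi~\cite{Furedi} turns a large family of configurations into one where each relevant piece has many extensions. We apply such a process to pairs of paths with common ends. It produces a subgraph of large minimum degree, and a random tree in this subgraph supplies a hub and everything near it.

\subsection{A further application}
Because we work with arbitrary sparse conflicts, the edges of the copy can be confined to any sufficiently dense subgraph.

\begin{corollary}\label{cor:colour}
Let $r$ and $H$ be as in Theorem~\ref{thm:main}. For every $s\ge2$ there is a constant $C_s$ such that the following holds for every $n$-vertex $K_{s,s}$-free graph $G_0$. Every subgraph of $G_0$ with at least $C_sn^r$ edges contains a copy of $H$ which is induced in $G_0$. In particular, if $G_0$ has at least $qC_sn^r$ edges, then every $q$-colouring of its edges gives a monochromatic induced copy of $H$.
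\end{corollary}

Section~\ref{sec:notation} gives our notation and Section~\ref{sec:prelim} collects some preliminary lemmas. Heavy paths are treated in Section~\ref{sec:heavy}. We prove the upper bound of Theorem~\ref{thm:main} in Section~\ref{sec:main}, the lower bounds in Section~\ref{sec:lower}, and Corollary~\ref{cor:colour} in Section~\ref{sec:colour}. Section~\ref{sec:conclude} lists some open questions.

\section{Notation}\label{sec:notation}

Graphs are finite, simple and have at least one vertex. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N(v)$ for the neighbourhood of $v$. A path is an ordered sequence of distinct vertices, and its length is its number of edges.

The \emph{elements} of a graph are its vertices and its edges. The \emph{inner} elements of a path are all its elements except its two ends. Two elements of a graph $F$ \emph{touch} if both belong to $\{u,v,uv\}$ for some edge $uv$ of $F$. In particular, two distinct edges never touch.

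A \emph{conflict graph} for $G$ is a graph $\XX$ whose vertices are the elements of $G$. Two elements \emph{clash} if they are equal or are adjacent in $\XX$. We say that $\XX$ is \emph{$(\sigma,\gamma)$-sparse} if every set $U$ of elements spans at most $\sigma|U|^{2-\gamma}$ edges of $\XX$. Throughout, $\sigma\ge2$ is an integer and $0<\gamma\le1$. A subgraph $F$ of $G$ is \emph{clean} if any two distinct elements of $F$ which clash also touch in $F$. We will use two simple facts.
\begin{itemize}
\item An induced subgraph of a clean subgraph is clean.
\item Suppose that, under a homomorphism $F\to G$, no two distinct non-touching elements have clashing images. Then the homomorphism is injective and its image is a clean copy of $F$.
\end{itemize}
The example to keep in mind is the conflict graph whose edges are exactly the edges of $G$. For this choice, the clean subgraphs are the induced subgraphs.

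Let $0\le\alpha<1$. A graph $F$ is \emph{$\alpha$-robust} if for every $\gamma$ there is a constant $C$ such that the following holds for all $\sigma$: every graph $G$ with $e(G)\ge\sigma^C|G|^{1+\alpha}$, equipped with any $(\sigma,\gamma)$-sparse conflict graph, contains a clean copy of $F$.

Finally, let $F$ be a connected bipartite graph with non-empty sides $A$ and $B$, and let $\ell\ge1$. We obtain $S_\ell(F)$ by replacing the edges of $F$ with internally disjoint paths of length $\ell$, and adding two new vertices $x$ and $y$, the \emph{hubs}, with $N(x)=A$ and $N(y)=B$. This graph is again connected and bipartite.

\section{Preliminary lemmas}\label{sec:prelim}

We begin with the regularisation lemma of Erd\H{o}s and Simonovits~\cite{ES}. We include a proof, since we need it for all $n$ and $M$.

\begin{lemma}\label{lem:regular}
For every $\beta\in(0,1)$ there is $K\ge1$ such that the following holds for all $M\ge1$. Every graph $G$ with $e(G)\ge4M|G|^{1+\beta}$ has a bipartite subgraph $G'$ whose degrees all lie in $[d,Kd]$, for some integer $d\ge M|G'|^\beta$.
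\end{lemma}

\begin{proof}
Among the bipartite subgraphs of $G$, choose $G_1$ to maximise $\lambda=e(G_1)/|G_1|^{1+\beta}$. Then $\lambda\ge2M$. Put $m=|G_1|$ and $d_0=e(G_1)/2m\ge Mm^\beta$. Fix an integer $q$ with $q^\beta\ge32$, and let $K=4q$.

Suppose that $m\ge q$. Split $V(G_1)$ into $q$ parts of size at most $2m/q$, where the first part consists of $\lceil m/q\rceil$ vertices of largest degree. By maximality, the number of edges meeting the first part is at most
\[
q\lambda(4m/q)^{1+\beta}\le16q^{-\beta}e(G_1)\le e(G_1)/2 .
\]
Delete this part. All remaining degrees are at most $2qe(G_1)/m=Kd_0$. If $m<q$, this degree bound holds without deleting anything.

In both cases at least $d_0m$ edges remain, so some remaining subgraph $G'$ has minimum degree at least $d_0$. Take $d=\lceil d_0\rceil$.
\end{proof}

A random element is \emph{$k$-spread} if it takes each value with probability at most $1/k$. The next lemma is the basic way in which we use sparsity.

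\begin{lemma}\label{lem:spread}
Let $k$ be a positive integer, and let $G$ have a $(\sigma,\gamma)$-sparse conflict graph. Two independent $k$-spread random elements of $G$ clash with probability at most $9\sigma k^{-\gamma}$.
\end{lemma}

\begin{proof}
The extreme points of the polytope of $k$-spread distributions are the uniform distributions on $k$-element sets. So we may assume that the two elements are uniform on sets $U$ and $U'$ of size $k$. The number of clashing pairs in $U\times U'$ is at most $2\sigma(2k)^{2-\gamma}+k\le9\sigma k^{2-\gamma}$.
\end{proof}

\begin{corollary}\label{cor:stars}
For every $p\ge1$, the star $K_{1,p}$ is $0$-robust.
\end{corollary}

\begin{proof}
If $e(G)\ge\sigma^C|G|$, with $C$ a positive integer, then some vertex has degree at least $\sigma^C$. Map the centre of the star to this vertex, and map the leaves to independent uniformly random neighbours. Any two distinct non-touching elements have independent $\sigma^C$-spread images. When $C$ is large in terms of $p$ and $\gamma$, Lemma~\ref{lem:spread} and a union bound give a clean copy.
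\end{proof}

We will also need random trees in graphs which are far from regular. Let $\Gamma$ be a bipartite graph without isolated vertices, let $T$ be a tree with at least one edge, and match the two sides of $T$ with the two sides of $\Gamma$. Root $T$ at any vertex. Map the root to a vertex on its side of $\Gamma$, chosen with probability proportional to its degree. Then map each further vertex to a uniformly random neighbour of the image of its parent, making these choices independently. We call the result a \emph{random image} of $T$ in $\Gamma$. A side-respecting homomorphism $\phi$ arises with probability
\[
\frac1{e(\Gamma)}\prod_{v\in V(T)}\deg_\Gamma(\phi(v))^{1-\deg_T(v)},
\]
so the distribution does not depend on the root.

\begin{lemma}\label{lem:tree}
Let $G$ have a $(\sigma,\gamma)$-sparse conflict graph, and let $\Gamma$ be a bipartite subgraph of $G$ with minimum degree at least $k\ge1$. Then a random image of $T$ in $\Gamma$ has the following properties.
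\begin{enumerate}[(a)]
\item\label{tree:a} Conditionally on the image of a vertex $v$, the image of every element other than $v$ is $k$-spread. In particular, the image of every element is $k$-spread.
\item\label{tree:b} The images of two distinct non-touching elements clash with probability at most $9\sigma k^{-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{tree:a}, root $T$ at $v$. The image of any other element is determined in a step with at least $k$ equally likely outcomes, and these outcomes give it distinct values.

For \ref{tree:b}, let $v_0\dots v_m$ be the shortest path of $T$ containing both elements. Then $m\ge2$, one element lies in $\{v_0,v_0v_1\}$, and the other lies in $\{v_m,v_{m-1}v_m\}$. Root $T$ at $v_1$ and condition on the images of $v_1,\dots,v_{m-1}$. The images of our two elements are now independent and $k$-spread, so Lemma~\ref{lem:spread} applies.
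\end{proof}

The following result provides the sparse conflict graph from which we start. It is used only to make the dependence on $s$ polynomial; for fixed $s$, the K\H{o}v\'ari--S\'os--Tur\'an theorem would suffice.

\begin{theorem}[{\cite[Theorem~1.2]{HMST}}]\label{thm:HMST}
Let $H$ be a bipartite graph with sides $A$ and $B$, in which every vertex of $B$ has degree at most $k$. Then
\[
\ex^*(n,H,s)\le(4|A||B|s)^{4|H|+10}\,n^{2-1/k}.
\]
\end{theorem}

\section{Graphs with many heavy paths}\label{sec:heavy}

Let $G$ be a graph with a conflict graph, and let $\kappa\ge2$ be an integer. Put $L_1=1$ and $L_j=\kappa^2L_{j-1}^2$ for $j\ge2$, so that $L_j=\kappa^{2^j-2}$. Following~\cite{CJL}, we classify paths by induction on their length.

Every path of length $1$ is \emph{light}. A path of length $j\ge2$ is \emph{admissible} if it is clean and all its proper subpaths of positive length are light. An admissible path of length $j$ from $u$ to $v$ is \emph{light} if there are at most $L_j$ admissible paths of length $j$ from $u$ to $v$, and is \emph{heavy} otherwise. These notions are invariant under reversing a path. There are at most $L_j$ light paths of length $j$ from one given vertex to another.

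\begin{lemma}\label{lem:heavy}
For all integers $\ell,t\ge1$ and all $K\ge1$ and $c,\gamma\in(0,1]$, there is a positive even integer $C_0$ such that the following holds for every $\sigma$, with $\kappa=\sigma^{C_0}$.

Let $G$ be an $n$-vertex bipartite graph whose degrees all lie in $[d,Kd]$, where $d\ge\kappa$, and let $G$ have a $(\sigma,\gamma)$-sparse conflict graph. Suppose that, for some $2\le j\le\ell$, there are at least $cnd^j$ heavy paths of length $j$. Then $G$ contains a clean copy of $S_\ell(K_{t,t})$.
\end{lemma}

\begin{proof}
Let $h$ be the number of elements of $S_\ell(K_{t,t})$, and put
\[
\eta=\frac1{2h^2},\qquad \eps=\frac{c}{8K^j}.
\]
By taking $C_0$ large, we can make both $\kappa^{-1/2}$ and $\sigma\kappa^{-\gamma/2}$ smaller than any given positive function of $\ell,t,K,c$, simultaneously for all $\sigma\ge2$. We will use this without further comment. Note that $\sqrt\kappa$ is an integer.

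\medskip
\noindent\textbf{Step 1: Obstructions to joining a pair.}
Call $(u,v)$ a \emph{heavy pair} if there is a heavy path of length $j$ from $u$ to $v$. For such a pair, let $\QQ(u,v)$ be the set of admissible paths of length $j$ from $u$ to $v$. They are all heavy, and there are more than $L_j=\kappa^2L_{j-1}^2$ of them.

At most $L_{j-1}^2$ members of $\QQ(u,v)$ have a given vertex in a given internal position, because that vertex splits each of them into two shorter light paths. Every edge of such a path contains an internal vertex. Hence
\begin{equation}\label{eq:spread}
\text{each inner element of a uniformly random $Q\in\QQ(u,v)$ is $\kappa^2$-spread.}
\end{equation}
Let $Z(u,v)=Z(v,u)$ be the set of elements $\omega$ of $G$ such that, with probability at least $\eta$, some inner element of this random path clashes with $\omega$.

\begin{claim}\label{claim:Z}
For every heavy pair $(u,v)$, we have $|Z(u,v)|<\sqrt\kappa$.
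\end{claim}

\begin{proof}
Otherwise, a uniformly random $\omega\in Z(u,v)$, chosen independently of $Q$, is $\sqrt\kappa$-spread. By \eqref{eq:spread} and Lemma~\ref{lem:spread}, it clashes with one of the $2j-1$ inner elements of $Q$ with probability at most $18j\sigma\kappa^{-\gamma/2}<\eta$. This contradicts the definition of $Z(u,v)$.
\end{proof}

Call a path in $\QQ(u,v)$ \emph{typical} if none of its inner elements lies in $Z(u,v)$. By \eqref{eq:spread} and Claim~\ref{claim:Z}, the proportion of members of $\QQ(u,v)$ which are not typical is at most $2j\kappa^{-3/2}\le1/2$. So there is a vertex $x$ which is the second vertex of at least $cd^j/2$ typical paths. We fix $x$ from now on.

Each of these paths consists of a \emph{head}, which is its first vertex, and a \emph{tail}, which is a path of length $j-1$ starting at $x$. There are at most $Kd$ heads and at most $(Kd)^{j-1}$ tails. Whenever a head belongs to fewer than $\eps d^{j-1}$ of the remaining paths, or a tail belongs to fewer than $\eps d$ of them, delete the paths containing it. At most $2\eps K^jd^j=cd^j/4$ paths are deleted. We are left with a family $\PP$ of at least $cd^j/4$ typical paths such that
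\begin{equation}\label{eq:degrees}
\begin{gathered}
\text{every head in $\PP$ belongs to at least $\eps d^{j-1}$ members of $\PP$, and}\\
\text{every tail in $\PP$ belongs to at least $\eps d$ members of $\PP$.}
\end{gathered}
\end{equation}
We say that $a$ is \emph{linked to} $z$ if some member of $\PP$ runs from $a$ to $z$. In that case $(a,z)$ is a heavy pair, and neither $x$ nor the edge $xa$ belongs to $Z(a,z)$.

\medskip
\noindent\textbf{Step 2: A subgraph of large minimum degree.}

\begin{claim}\label{claim:core}
Let $\PP'$ be a family of at least $\eps^2d^j/2$ typical paths with second vertex $x$. Then $G$ has a subgraph $\Gamma$ of minimum degree at least $\kappa$, one of whose sides consists of last vertices of members of $\PP'$. If $j\ge3$, then in addition no element of $\Gamma$ clashes with $x$.
\end{claim}

\begin{proof}
Let $\CC$ be the set of pairs $(P,Q)$ such that $P\in\PP'$ runs from some $a$ to some $z$, the path $Q$ belongs to $\QQ(a,z)$, and no inner element of $Q$ clashes with $x$. Since $P$ is typical, $x\notin Z(a,z)$. So each $P$ has at least $L_j/2$ partners $Q$, and
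\[
|\CC|\ge\eps^2\kappa^2L_{j-1}^2d^j/4 .
\]
Assign each $(P,Q)\in\CC$ to the last edge $wz$ of $Q$, and let $\Gamma_0$ be the graph formed by these edges. As $G$ is bipartite and each $z$ is joined to $x$ by a path of length $j-1$, the vertices $z$ form one side of $\Gamma_0$ and the vertices $w$ form the other. By the definition of $\CC$, neither $w$ nor $wz$ clashes with $x$. If $j\ge3$, then $x$ and $z$ do not touch in the clean path $P$, so they do not clash either.

It remains to find a subgraph of $\Gamma_0$ with minimum degree at least $\kappa$. Let $\nu(w)$ be the number of light paths of length $j-1$ which start in $N(x)$ and end at $w$. Then
\[
\nu(w)\le KdL_{j-1}\qquad\text{and}\qquad\sum_w\nu(w)\le(Kd)^j .
\]
A pair $(P,Q)$ assigned to $wz$ is determined by the tail of $P$ and the first $j-1$ edges of $Q$, and these are both light paths. So at most $L_{j-1}\nu(w)$ pairs are assigned to $wz$.

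Now repeatedly delete vertices of degree less than $\kappa$ from $\Gamma_0$, and discard the pairs assigned to the deleted edges. Deleting a vertex $w$ discards at most $\kappa L_{j-1}\nu(w)$ pairs. Deleting a vertex $z$ discards at most $\kappa KdL_{j-1}^2$ pairs, and there are at most $(Kd)^{j-1}$ vertices $z$. In total, we discard at most $2\kappa L_{j-1}^2(Kd)^j$ pairs. This is less than $|\CC|$, because $\kappa>8K^j/\eps^2$. Hence some edge survives, and the surviving graph is the required $\Gamma$.
\end{proof}

\noindent\textbf{Step 3: The first hub.}
We next define a random homomorphic image of the star $K_{1,t}$, with centre $x^*$ and leaves $a_1,\dots,a_t$, which are independent and identically distributed given $x^*$. We also find a subgraph $\Gamma$ of minimum degree at least $\kappa$, with a side $D$ such that
\begin{equation}\label{eq:linked}
\Pr(a_1\text{ is linked to }z)\ge\frac{\eps}{2K}\qquad\text{for every }z\in D.
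\end{equation}

\textbf{Case 1:} \emph{$j\ge3$.} Let $x^*=x$, and choose $a_1,\dots,a_t$ independently and uniformly from $N(x)$. Apply Claim~\ref{claim:core} to $\PP$ to get $\Gamma$, and let $D$ be the side consisting of last vertices. By \eqref{eq:degrees}, at least $\eps d$ of the at most $Kd$ neighbours of $x$ are linked to any given $z\in D$. So \eqref{eq:linked} holds. In this case, no element of $\Gamma$ clashes with $x^*$.

\textbf{Case 2:} \emph{$j=2$.} Here $x$ is adjacent to both ends of every member of $\PP$, so we do not use it as a hub. The reverses of the members of $\PP$ are also typical paths with second vertex $x$. Applying Claim~\ref{claim:core} to them gives a subgraph $\Gamma'$ of minimum degree at least $\kappa$, with a side $D'$ consisting of heads in $\PP$. Let our star be a random image of $K_{1,t}$ in $\Gamma'$, with its leaves in $D'$.

By \eqref{eq:degrees}, every vertex of $D'$ is linked to at least $\eps d$ vertices of $N(x)$. Thus
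\[
\sum_{z\in N(x)}\Pr(a_1\text{ is linked to }z)\ge\eps d .
\]
Since $|N(x)|\le Kd$, at least $\eps d/2$ vertices $z$ satisfy the inequality in \eqref{eq:linked}. By \eqref{eq:degrees} again, at least $\eps^2d^2/2$ members of $\PP$ end at these vertices. A second application of Claim~\ref{claim:core}, to these members, gives $\Gamma$ and $D$.

\medskip
\noindent\textbf{Step 4: The second hub.}
Let $T$ be the tree obtained from a star with $t$ leaves by attaching $t$ disjoint paths of length $\ell-j$ at each leaf. Take a random image of $T$ in $\Gamma$, independent of the star from Step~3, in which the leaves of $T$ go to $D$. Write $y$ for the image of the centre and $b_1,\dots,b_t$ for the images of its neighbours. Write $z_{1k},\dots,z_{tk}$ for the far ends of the $t$ paths at $b_k$. (If $j=\ell$, then $z_{ik}=b_k$ for every $i$.)

Let $W$ be the disjoint union of $K_{1,t}$ and $T$, which we have now mapped randomly into $G$. If we add a path of length $j$ from $a_i$ to $z_{ik}$ for all $i,k\in[t]$, we obtain the shape of $S_\ell(K_{t,t})$, with hubs $x^*$ and $y$.

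\begin{claim}\label{claim:skeleton}
With positive probability, all of the following hold.
\begin{enumerate}[(i)]
\item\label{sk:1} For all $i,k\in[t]$, the vertex $a_i$ is linked to $z_{ik}$.
\item\label{sk:2} The image of $W$ is a clean copy of $W$.
\item\label{sk:3} For all $i,k\in[t]$, no element of this copy other than $a_i$ and $z_{ik}$ belongs to $Z(a_i,z_{ik})$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $f(a,b)$ be the probability that $a$ is linked to the end of a random walk of length $\ell-j$ in $\Gamma$ started at $b$. Given $x^*$ and $y$, the vertices $a_i$ and $b_k$ are all independent, the $a_i$ have a common distribution, and so do the $b_k$. Two applications of Jensen's inequality give
\[
\Pr\big(\text{\ref{sk:1}}\mid x^*,y\big)
=\E\Big[\prod_{i,k}f(a_i,b_k)\,\Big|\,x^*,y\Big]
\ge\E\big[f(a_1,b_1)\mid x^*,y\big]^{t^2}.
\]
The vertex $z_{11}\in D$ is independent of $a_1$, so $\E f(a_1,b_1)\ge\eps/2K$ by \eqref{eq:linked}. A third application of Jensen's inequality shows that \ref{sk:1} has probability at least $(\eps/2K)^{t^2}$.

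For \ref{sk:2}, we check that two distinct non-touching elements of $W$ have clashing images with probability at most $9\sigma\kappa^{-\gamma}$. For two elements of $T$, this is Lemma~\ref{lem:tree}\ref{tree:b}. For two elements of the star, it is the same lemma in Case~2. In Case~1 it follows from Lemma~\ref{lem:spread}, as the leaves are independent and uniform on at least $d\ge\kappa$ vertices. Now take one element of the star and one of $T$. Their images are independent. They are both $\kappa$-spread, so that Lemma~\ref{lem:spread} applies, unless we are in Case~1 and the first element is the centre. In that event the clash is impossible, by the choice of $\Gamma$.

For \ref{sk:3}, fix $i$ and $k$, and condition on values of $a_i$ and $z_{ik}$ for which $a_i$ is linked to $z_{ik}$. Consider any element of $W$ other than the two vertices on which we conditioned. Its image is still $\kappa$-spread, by Lemma~\ref{lem:tree}\ref{tree:a} and the independence of the star and the tree, with two exceptions: the images $x$ and $xa_i$ in Case~1. These two do not belong to $Z(a_i,z_{ik})$, since $a_i$ is linked to $z_{ik}$. By Claim~\ref{claim:Z}, every other image belongs to $Z(a_i,z_{ik})$ with conditional probability at most $\kappa^{-1/2}$.

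Since $W$ has at most $h$ elements and $t^2\le h$, the three properties hold together with probability at least
\[
(\eps/2K)^{t^2}-9h^2\sigma\kappa^{-\gamma}-h^2\kappa^{-1/2}>0.\qedhere
\]
\end{proof}

\noindent\textbf{Step 5: Joining the two parts.}
Fix a copy of $W$ as in Claim~\ref{claim:skeleton}. For all $i,k\in[t]$, choose $Q_{ik}\in\QQ(a_i,z_{ik})$ independently and uniformly at random. Together with $W$, these paths form a homomorphic image of $S_\ell(K_{t,t})$. Two distinct non-touching elements which both lie in $W$, or both lie in the same $Q_{ik}$, do not clash, as these graphs are clean. Only two kinds of clash remain possible.

First, an element of $W$ other than $a_i$ and $z_{ik}$ may clash with some inner element of $Q_{ik}$. By \ref{sk:3}, this has probability less than $\eta$ for each such element and each $(i,k)$. Second, inner elements of two different paths may clash. By \eqref{eq:spread} and Lemma~\ref{lem:spread}, this has probability at most $9\sigma\kappa^{-2\gamma}$ for each pair of elements. Since $h^2\eta+9h^2\sigma\kappa^{-2\gamma}<1$, some choice of the paths gives a clean copy of $S_\ell(K_{t,t})$.
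\end{proof}

\section{Proof of the upper bound}\label{sec:main}

We first show that the operation $S_\ell$ preserves robustness, with the appropriate change of exponent. We then iterate it, starting from stars.

\subsection{One step of the construction}

\begin{proposition}\label{prop:step}
Let $0\le\alpha<1$ and $\ell\ge1$, and put $\beta=1/(\ell+1-\alpha)$. If $F$ is an $\alpha$-robust connected bipartite graph with at least one edge, then $S_\ell(F)$ is $\beta$-robust.
\end{proposition}

\begin{proof}
Fix $\gamma$, and let $C_F$ be the corresponding constant in the definition of robustness for $F$. Let $K$ be given by Lemma~\ref{lem:regular} for $\beta$, and put
\[
t=|F|,\qquad c=\frac1{4\ell(\ell+3)K^{\ell+2}}.
\]
Let $C_0$ be given by Lemma~\ref{lem:heavy}, and let $C$ be sufficiently large in terms of all these constants and $\gamma$. Given $\sigma$, put $\kappa=\sigma^{C_0}$, $L=L_\ell=\kappa^{2^\ell-2}$ and $M=\sigma^C/4$.

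Suppose that $e(G)\ge\sigma^C|G|^{1+\beta}$ and that $\XX$ is a $(\sigma,\gamma)$-sparse conflict graph for $G$. By Lemma~\ref{lem:regular}, we may pass to a subgraph and assume that $G$ is bipartite, has $n$ vertices, and has all degrees in $[d,Kd]$, for an integer $d\ge Mn^\beta$. In particular $d\ge\kappa$, and since $1/\beta>1$,
\begin{equation}\label{eq:n}
n\le d^{\ell+1-\alpha}/M .
\end{equation}

If there are at least $cnd^j$ heavy paths of length $j$ for some $2\le j\le\ell$, then Lemma~\ref{lem:heavy} gives a clean copy of $S_\ell(K_{t,t})$. As $\ell\ge2$ in this case, $S_\ell(F)$ is an induced subgraph of $S_\ell(K_{t,t})$, and we are done. So assume that there are fewer than $cnd^j$ heavy paths of each length $j$ with $2\le j\le\ell$.

Call a path of length $\ell+2$ \emph{good} if it is clean and all its subpaths of lengths $1,\dots,\ell$ are light.

\begin{claim}\label{claim:good}
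There are at least $nd^{\ell+2}/4$ good paths.
\end{claim}

\begin{proof}
There are at least $nd^{\ell+2}$ walks of length $\ell+2$, which we view as homomorphic images of a path. Fix two distinct non-touching elements of that path. The shortest subpath containing both has length at least $2$. Choose the images of its internal vertices first, then the images of its two ends, and then the rest of the walk. By Lemma~\ref{lem:spread}, at most $9\sigma d^{-\gamma}(Kd)^2$ choices for the two ends make our elements clash. Hence the number of walks which are not clean paths is at most
\[
9(2\ell+5)^2\sigma d^{-\gamma}\,n(Kd)^{\ell+2}\le nd^{\ell+2}/2,
\]
where we used that $d\ge\sigma^C/4$ and $C$ is large.

If a clean path of length $\ell+2$ is not good, then a shortest subpath of positive length which is not light is heavy, and has length between $2$ and $\ell$. The number of paths of length $\ell+2$ with such a subpath is at most
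\[
\sum_{j=2}^{\ell}(\ell+3)\,cnd^j\,(Kd)^{\ell+2-j}\le nd^{\ell+2}/4.\qedhere
\]
\end{proof}

By Claim~\ref{claim:good} and \eqref{eq:n}, there are vertices $x$ and $y$ with at least $Md^{1+\alpha}/4$ good paths of the form $xv_0v_1\dots v_\ell y$. Assign the vertices of $G$ independently and uniformly to classes $V_0,\dots,V_\ell$, and keep the paths which have $v_i\in V_i$ for all $i$. For some assignment, we keep at least a proportion $(\ell+1)^{-\ell-1}$ of them.

For $1\le i\le\ell-1$, the vertex $v_i$ splits a kept path into two light paths, of lengths $i+1\le\ell$ and $\ell-i+1\le\ell$. So each vertex of $V_1\cup\dots\cup V_{\ell-1}$ lies on at most $L^2$ kept paths. Also, at most $L$ kept paths have any given pair $(v_0,v_\ell)$. We can therefore choose greedily a family of at least
\[
\frac{Md^{1+\alpha}}{4\ell(\ell+1)^{\ell+1}L^2}
\]
kept paths for which the pairs $(v_0,v_\ell)$ are distinct and the sets $\{v_1,\dots,v_{\ell-1}\}$ are pairwise disjoint.

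Let $J$ be the bipartite graph formed by the pairs $v_0v_\ell$ from these paths, and write $P_e$ for the path corresponding to $e\in E(J)$. Then $|J|\le2Kd$. Since $M=\sigma^C/4$, while $L$ is a power of $\sigma$ whose exponent does not depend on $C$, we have
\begin{equation}\label{eq:J}
e(J)\ge(4\ell^2\sigma)^{C_F}|J|^{1+\alpha}
\end{equation}
when $C$ is large.

Give each element of $J$ a \emph{label}, which is a set of elements of $G$. A vertex $a\in V_0$ has label $\{a,xa\}$, a vertex $b\in V_\ell$ has label $\{b,by\}$, and an edge $e=ab$ is labelled by the inner elements of the subpath of $P_e$ from $a$ to $b$. The labels are pairwise disjoint and have size at most $2\ell$. Define a conflict graph $\XX'$ for $J$ by joining two distinct elements whenever $\XX$ has an edge between their labels. As the labels are disjoint, a set $U$ of elements of $J$ spans at most $\sigma(2\ell|U|)^{2-\gamma}$ edges of $\XX'$. So $\XX'$ is $(4\ell^2\sigma,\gamma)$-sparse. By \eqref{eq:J}, the graph $J$ contains a copy $F'$ of $F$ which is clean with respect to $\XX'$.

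Since $F'$ is connected, one of its sides lies in $V_0$ and the other in $V_\ell$. Hence the union of the paths $P_e$, for $e\in E(F')$, is a copy of $S_\ell(F)$ with hubs $x$ and $y$. Consider two distinct non-touching elements of this copy. If they lie on a common path $P_e$, they do not clash, because $P_e$ is clean. Otherwise neither is a hub, and they belong to the labels of two distinct elements of $F'$ which do not touch in $F'$. Then they do not clash, because $F'$ is clean. So our copy of $S_\ell(F)$ is clean.
\end{proof}

\subsection{Reaching every exponent}

A \emph{rooted graph} is a graph $F$ with a set $R$ of \emph{roots}, where $\emptyset\ne R\subsetneq V(F)$. Its \emph{power} $F^p$ is the union of $p$ copies of $F$ which agree on $R$ and are otherwise disjoint. For $U\subseteq V(F)\setminus R$, let $e_F(U)$ be the number of edges with at least one end in $U$. We say that $F$ is \emph{$\alpha$-balanced} if
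\[
(1-\alpha)e_F(U)\ge|U|\qquad\text{for all }U\subseteq V(F)\setminus R,
\]
with equality when $U=V(F)\setminus R$.

\begin{proposition}\label{prop:models}
For every rational $\alpha\in[0,1)$, there is an $\alpha$-balanced connected bipartite rooted graph all of whose powers are $\alpha$-robust.
\end{proposition}

\begin{proof}
We use induction on the denominator. For the value $0$, take a single edge with one end as the root. It is $0$-balanced, and its powers are stars, which are $0$-robust by Corollary~\ref{cor:stars}.

Now let $\beta=u/v\in(0,1)$ be in lowest terms. Put $\ell=\lceil v/u\rceil-1\ge1$ and $\alpha=\ell+1-v/u\in[0,1)$. Then $\beta=1/(\ell+1-\alpha)$, and $\alpha$ has denominator at most $u<v$. Let $F$, with root set $R$, be the rooted graph given for $\alpha$ by induction. Let $\widetilde F=S_\ell(F)$. Its roots are the vertices of $R$, the two hubs, and the internal vertices of the paths which replace edges inside $R$. Then $\widetilde F^p=S_\ell(F^p)$ for every $p$. As $F^p$ is connected and bipartite, Proposition~\ref{prop:step} shows that $\widetilde F^p$ is $\beta$-robust.

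It remains to check that $\widetilde F$ is $\beta$-balanced. Let $\widetilde U$ be a set of non-roots of $\widetilde F$, and put $U=\widetilde U\cap V(F)$. Let $m$ be the number of replacement paths which meet $\widetilde U$, so that $m\ge e_F(U)$. Each vertex of $U$ has exactly one edge to a hub. On each of the $m$ paths, the number of edges meeting $\widetilde U$ is at most $\ell$, and exceeds the number of internal vertices in $\widetilde U$ by at least one. Therefore
\[
e_{\widetilde F}(\widetilde U)-|\widetilde U|\ge m
\qquad\text{and}\qquad
e_{\widetilde F}(\widetilde U)\le|U|+\ell m\le(1-\alpha+\ell)m=m/\beta .
\]
Together, these give $(1-\beta)e_{\widetilde F}(\widetilde U)\ge|\widetilde U|$. When $\widetilde U$ consists of all the non-roots, every inequality above is an equality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $F$ be given by Proposition~\ref{prop:models} for $\alpha=r-1$, and let $H=F^p$. The following argument works for every $p$; we will choose $p$ in Section~\ref{sec:lower}.

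Let $s\ge2$, and let $G$ be an $n$-vertex $K_{s,s}$-free graph with no induced copy of $H$. Let $\XX$ be the conflict graph in which two vertices are joined when they are adjacent in $G$, and there are no other edges. Applying Theorem~\ref{thm:HMST} to every induced subgraph of $G$ shows that $\XX$ is $(\sigma,\gamma)$-sparse, where
\[
\sigma=(4|H|^2s)^{4|H|+10}\qquad\text{and}\qquad\gamma=1/|H|.
\]
A clean copy of $H$ would be induced, so $G$ has none. Since $H$ is $\alpha$-robust and $\gamma$ does not depend on $s$, we get $e(G)<\sigma^{C'}n^{1+\alpha}\le s^Cn^r$, where $C'$ and $C$ depend only on $H$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We use the random algebraic construction of Bukh and Conlon~\cite{BC}. They state their result for rooted trees. The following form, for general rooted graphs, is recorded by Kang, Kim and Liu~\cite{KKL}. (Edges between roots play no role, since deleting them from $F$ can only decrease the extremal number.)

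\begin{theorem}[\cite{BC,KKL}]\label{thm:BC}
Let $0<\alpha<1$, and let $F$ be an $\alpha$-balanced bipartite rooted graph. Then $\ex(n,F^p)=\Omega(n^{1+\alpha})$ for every sufficiently large fixed $p$.
\end{theorem}

\begin{proof}[Proof of the remaining parts of Theorem~\ref{thm:main}]
Choose $p$ so that Theorem~\ref{thm:BC} applies to $H=F^p$, and write $h=|H|\ge3$. Then $\ex(n,H)=\Omega(n^r)$. Since $\ex(n,H)\le\ex^*(n,H,h)$, the upper bound gives $\ex(n,H)=\Theta(n^r)$.

The dependence on $s$ comes from the clique blow-up of~\cite[Proposition~1.4]{DGLL}, which we recall. Let $n\ge s\ge h$, and put $k=\max\{1,\lfloor s/2h\rfloor\}$. Take an $H$-free graph $G_1$ with $\lfloor n/k\rfloor$ vertices and $\Omega((n/k)^r)$ edges. Replace each vertex by a clique of size $k$ and each edge by a complete bipartite graph, and add isolated vertices to reach $n$ vertices. The resulting graph has $\Omega(k^{2-r}n^r)=\Omega(s^{2-r}n^r)$ edges.

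A connected bipartite graph on at least three vertices has no two vertices with the same closed neighbourhood. So an induced copy of $H$ would use at most one vertex from each clique, and would give a copy of $H$ in $G_1$. Next, suppose that there is a $K_{s,s}$. If $k=1$, it lies in $G_1$. Otherwise each of its sides meets at least $2h$ cliques, and we can select $h$ cliques for one side and $h$ different cliques for the other. In both cases $G_1$ contains $K_{h,h}$, and hence $H$, a contradiction.
\end{proof}

\section{Corollary on subgraphs and colourings}\label{sec:colour}

\begin{proof}[Proof of Corollary~\ref{cor:colour}]
Let $G$ be a subgraph of $G_0$. Define a conflict graph for $G$ by joining two vertices when they are adjacent in $G_0$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, a $K_{s,s}$-free graph on $m$ vertices has at most $sm^{2-1/s}$ edges. So this conflict graph is $(s,1/s)$-sparse. Since $H$ is $(r-1)$-robust, there is a constant $C_s$ such that $G$ contains a clean copy of $H$ whenever $e(G)\ge C_sn^r$. Such a copy is induced in $G_0$. For the last assertion, let $G$ be the largest colour class.
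\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\begin{itemize}
\item The exponent of $s$ in our upper bound is large, and we have not tried to optimise it. We do not know whether $H$ can be chosen so that $\ex^*(n,H,s)=\Theta(s^{2-r}n^r)$, with constants independent of $s$, once $n$ is large in terms of $s$.

\item Our lower bound needs $s\ge|H|$, while the K\H{o}v\'ari--S\'os--Tur\'an theorem only forces $s\ge1/(2-r)$. It would be interesting to find the least $s$ for which a given exponent $r$ occurs. In particular, is every rational in $(1,3/2)$ the exponent of $\ex^*(n,H,2)$ for some bipartite graph $H$?

\item Proposition~\ref{prop:step} applies to every robust connected bipartite graph, and not only to those constructed here. So each new robust graph gives an infinite family of induced Tur\'an bounds. It is natural to ask which other bipartite graphs with $\ex(n,F)=O(n^{1+\alpha})$ are $\alpha$-robust.
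\end{itemize}

\end{document}
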